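\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Symplectic Contractions and Hamiltonian Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The contractions of the minimal model program take a very special form on a
hyperK\"ahler manifold: the symplectic form dictates the directions in which
the exceptional locus collapses. This is the main theorem of Hu and Yau
(\cite[Theorem A]{HY}). In this paper we prove it without any of the
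deformation theory that is special to symplectic manifolds.

Throughout, $X$ is a smooth complex projective variety of dimension $2n$ and
$\omega$ is a holomorphic symplectic form on $X$. The symbol $\perp$ refers to
$\omega$. A birational contraction is a birational morphism $\pi: X \to Z$
onto a normal variety. Its exceptional locus $E$ is the closed set where $\pi$
is not a local isomorphism. By Zariski's main theorem, $E$ is the union of the
curves contracted by $\pi$.

\begin{thmA}
Let $\pi: X \to Z$ be a birational contraction, $B$ any irreducible component
of $E$, and $F$ a generic fiber of $B \to S := \pi(B)$. At a generic point $b$
of $F$ we have
$$T_bF = (T_bB)^\perp .$$
Consequently,
\begin{enumerate}
\item $B$ is coisotropic in $X$;
\item on a dense open subset of $B$, the null foliation of $\omega|_B$ is the
foliation by the fibers of $B \to S$.
\end{enumerate}
\end{thmA}

The contraction is assumed to be small in \cite{HY}. We do not need this
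assumption. Taking dimensions gives the following, which contains
\cite[Theorem D]{HY}.

\begin{corB}
We have $\dim F = \codim B$. The component $B$ is Lagrangian exactly when $S$
is a point.
\end{corB}

The difficulty in Theorem A is a single dimension. Hodge theory gives
$\dim F \le \codim B$, whereas bend and break gives only
$\dim F \ge \codim B - 1$. The earlier proofs known to us close this gap with
Ran's theorem (\cite[Corollary 5.1]{Ran}), which says that a rational curve on
$X$ has one more parameter than Riemann--Roch predicts. That theorem rests
either on the theory of semiregularity or on a deformation of $X$ in which the
curve disappears. Such a deformation is in turn obtained from the
Bogomolov--Tian--Todorov theorem or from Yau's solution of the Calabi
conjecture.

We close the gap by parity instead. Vector fields defined near a whole fiber of
$\pi$ are tangent to $B$. Applied to Hamiltonian fields, this remark shows that
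every null vector of $\omega|_B$ is tangent to $F$. Together with the
Hodge-theoretic bound, it makes $(T_bB)^\perp/T_bF$ a symplectic vector space.
Its dimension is at most one, so it is zero.

Theorem A was also proved by Wierzba (\cite{Wierzba}), whose proof is the
simplest earlier one that we know. For related results see
\cite{Namikawa}, \cite{CMSB}, \cite{WW}, \cite[\S 4]{AV} and \cite[\S 4]{BL}.
Wierzba uses Grauert--Riemenschneider vanishing, resolution of singularities,
Hodge symmetry, Kawamata's existence theorem for rational curves, Mori's
dimension estimate, bend and break, and Ran's theorem. We remove the last of
these, the only one that concerns symplectic manifolds, and need in its place
only the local flow of a vector field.

The three lemmas below are proved in full, but each has a precedent.
Lemma \ref{curves} is a case of the inequality of Ionescu and Wi\'sniewski
(\cite{Ionescu}, \cite{Wisniewski}). Lemma \ref{rank} and its proof are
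Wierzba's. The flows in Lemma \ref{flow} were considered by Burns, Hu and Yau
(\cite[\S\S 5, 7]{HY}), although not in the proof of Theorem A, and the argument
that keeps a compact curve inside $E$ is credited to Koll\'ar in
\cite[Lemma 2.5]{HY}. Hamiltonian fields also underlie Kaledin's theorem that
the strata of a singular symplectic variety are symplectic, hence of even
dimension (\cite{Kaledin}). Our contribution is the argument of
\S \ref{main}, which shows that these three facts suffice.

\section{Rational curves in the exceptional locus}
\label{rational}

We keep the notation of Theorem A and put
$$c = \codim B, \qquad d = \dim B - \dim S .$$
Let $B^0$ be the set of points $b \in B_{reg}$ such that $b$ lies on no other
component of $E$, $\pi(b) \in S_{reg}$, and $T_bB \to T_{\pi(b)}S$ is
surjective. By generic smoothness, $B^0$ is a dense Zariski open subset of $B$.
For $b \in B^0$, the fiber $F$ of $B \to S$ through $b$ is smooth of dimension
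$d$ at $b$, and
$$T_bF = T_bB \cap \Ker d\pi_b .$$

The following consequence of the maximum principle will be used twice.
\begin{itemize}
\item[$(*)$] If $V \subset Z$ is an affine open set, then every compact
irreducible curve in $\pi^{-1}(V)$ is contracted by $\pi$, and so lies in $E$.
\end{itemize}

In this section the form $\omega$ serves only to trivialize $K_X$. We recall
two general theorems.

\begin{thm}[Kawamata, {\cite[Theorem 1]{Kawamata}}]
\label{kawamata}
Let $p: U \to V$ be a projective morphism of complex varieties and $(U,\Delta)$
a Kawamata log terminal pair such that $-(K_U+\Delta)$ is $p$-ample. Then every
irreducible component of the exceptional locus of $p$ is covered by rational
curves contracted by $p$.
\end{thm}

\begin{thm}[Mori; see {\cite[II.1.2]{Kollar}} and
{\cite[Proposition 3.2]{Debarre}}]
\label{mori}
Let $C$ be a rational curve in a projective variety $Y$, and let
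$f: \PP^1 \to C$ be its normalization, with $f(0) \ne f(\infty)$.
\begin{enumerate}
\item If $Y$ is smooth, then
$\dim_{[f]} \Hom(\PP^1,Y) \ge \dim Y - K_Y \cdot C$.
\item Suppose that the space of morphisms $\PP^1 \to Y$ agreeing with $f$ at
$0$ and $\infty$ has dimension at least $2$ at $[f]$. Then $C$ is numerically
equivalent to a sum of at least two rational curves in $Y$, not necessarily
distinct, one of which contains $f(0)$.
\end{enumerate}
\end{thm}

\begin{lem}[Ionescu, Wi\'sniewski]
\label{curves}
We have $c - d \le 1$.
\end{lem}

\begin{proof}
Fix an ample divisor $A$ on $X$ and an affine open set $V \subset Z$ meeting
$S$. Put $U = \pi^{-1}(V)$. The coherent sheaf $\pi_*\cO_X(-A)$ has rank one, so
it has a nonzero section over $V$. This gives an effective divisor
$D \sim -A|_U$ on $U$. Theorem \ref{kawamata} applies with
$\Delta = \varepsilon D$ for small rational $\varepsilon > 0$. Hence some point
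$b \in B^0 \cap U$ lies on a contracted rational curve. Among the contracted
rational curves through $b$, let $C$ have the least $A$-degree. Let
$f: \PP^1 \to C$ be its normalization, with $f(0) = b \ne f(\infty)$.

By Theorem \ref{mori} (1), the open subset $\Hom(\PP^1,U)$ of $\Hom(\PP^1,X)$
has an irreducible component $M$ through $[f]$ with $\dim M \ge 2n$. All members
of $M$ have the same degree, so they are nonconstant. By $(*)$ they are
contracted, and they sweep out an irreducible subset of $E$. This subset
contains $b$, so it lies in $B$.

Evaluation at $0$ therefore maps $M$ to $B$. Let $M'$ be an irreducible
component through $[f]$ of the fiber over $b$. Then
$\dim M' \ge 2n - \dim B = c$. The members of $M'$ sweep out an irreducible
subset, containing $b$, of a fiber of $B \to S$. So they lie in the unique
component $F'$ of that fiber through $b$, which has dimension $d$.

Evaluation at $\infty$ now maps $M'$ to $F'$, and its fiber through $[f]$ has
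dimension at least $c-d$ at $[f]$. If $c - d \ge 2$, then Theorem \ref{mori} (2)
with $Y = F'$ gives a contracted rational curve through $b$ of smaller degree
than $C$. This contradicts the choice of $C$.
\end{proof}

\section{The symplectic form along the exceptional locus}

The next two lemmas bound the null space of $\omega|_B$ from above and from
below.

\begin{lem}
\label{flow}
For every $b \in B^0$ we have $(T_bB)^\perp \subset \Ker d\pi_b$.
\end{lem}

\begin{proof}
Let $V \subset \mathbb{C}^N$ be an affine neighborhood of $\pi(b)$ in $Z$, and
put $U = \pi^{-1}(V)$. Let $g$ be any one of the $N$ components of $\pi|_U$.
Define a holomorphic vector field $\xi$ on $U$ by $\omega(\xi,\cdot) = dg$.

Choose a contracted irreducible curve $C$ through $b$. As $C$ is compact, the
flow $\phi_t$ of $\xi$ is defined on a neighborhood of $C$ for all small $t$.
Then $\phi_t(C)$ is a compact irreducible curve in $U$, so $\phi_t(b) \in E$
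by $(*)$. Since $E$ agrees with $B$ near $b$, differentiating at $t=0$ gives
$\xi(b) \in T_bB$. For $v \in (T_bB)^\perp$ we conclude that
$dg(v) = \omega(\xi(b),v) = 0$.
\end{proof}

\begin{lem}[Wierzba]
\label{rank}
For every $b \in B_{reg}$, the rank of $\omega$ on $T_bB$ is at most $\dim S$.
\end{lem}

\begin{proof}
We must show that $\omega^j$ restricts to zero on $B_{reg}$ when $2j > \dim S$.
The Grauert--Riemenschneider theorem (\cite{GR}) says that
$R^i\pi_*\cO_X(K_X) = 0$ for $i>0$. As $K_X$ is trivial and
$\pi_*\cO_X = \cO_Z$, the map
$$\pi^*: H^{2j}(Z,\cO_Z) \longrightarrow H^{2j}(X,\cO_X)$$
is an isomorphism. Let $\nu: \widetilde B \to B \subset X$ be a projective
resolution of singularities. The map $\nu^*\pi^*$ factors through
$H^{2j}(S,\cO_S)$, which is zero because $2j > \dim S$. So $\nu^*$ vanishes on
$H^{2j}(X,\cO_X)$. On smooth projective varieties, complex conjugation
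identifies $H^{2j}(\cO)$ with $H^0(\Omega^{2j})$, compatibly with pullback.
Hence $\nu^*\omega^j = 0$.
\end{proof}

\section{Fibers and null foliation}
\label{main}

What remains is linear algebra.

\begin{thm}
\label{equality}
Let $b \in B^0$, and let $F$ be the fiber of $B \to S$ through $b$. Then
$T_bF = (T_bB)^\perp$.
\end{thm}

\begin{proof}
Put $R = T_bB \cap (T_bB)^\perp$. This is the null space of $\omega$ on $T_bB$,
and also the null space of $\omega$ on $(T_bB)^\perp$. Lemma \ref{flow} gives
$$R \subset T_bB \cap \Ker d\pi_b = T_bF,$$
and Lemma \ref{rank} gives $\dim R \ge \dim B - \dim S = d$. Hence $R = T_bF$.

Now $\omega$ induces a nondegenerate alternating form on $(T_bB)^\perp/R$, so
the dimension $c-d$ of this space is even. By Lemma \ref{curves} it is at most
one. It is therefore zero, and $(T_bB)^\perp = R = T_bF$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Every component of a fiber $F$ has dimension at least $d$. Since
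$\dim (B \setminus B^0) < \dim B$, a generic fiber meets $B \setminus B^0$ in
dimension less than $d$. So $F \cap B^0$ is dense in a generic $F$, and the
first assertion follows from Theorem \ref{equality}.

The inclusion $(T_bB)^\perp \subset T_bB$ holds on $B^0$, and by continuity on
all of $B_{reg}$. This is (1). On $B^0$ the map to $S_{reg}$ is a submersion
whose vertical tangent spaces are the null spaces of $\omega|_B$. The leaves of
the null foliation of $B^0$ are thus the connected components of the fibers of
this submersion. This is (2).
\end{proof}

\begin{proof}[Proof of Corollary B]
We have shown that $c = d$. By Theorem \ref{equality}, $B$ is Lagrangian
exactly when $T_bF = T_bB$ on $B^0$, that is, when $\dim S = 0$.
\end{proof}

\section{Further observations}

\begin{rem}
Every point of $B^0$ lies on a contracted curve in $B$, so $d \ge 1$. For
$c \le 2$ this already gives Lemma \ref{curves}. For components of codimension
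at most two, the proof of Theorem A therefore needs no rational curves at all.
These are the components that matter in the conjecture of Hu and Yau on Mukai
transformations in codimension two (\cite[Conjecture 7.3]{HY}).
\end{rem}

\begin{rem}
Lemma \ref{curves} cannot be improved if one knows only that $K_X$ is trivial.
A flopping curve in a Calabi--Yau threefold has $c=2$ and $d=1$.
\end{rem}

\begin{rem}
The parity argument determines the dimension of $F$, but does not reprove Ran's
bound for individual rational curves. That bound is used again, together with
the characterization of projective space in \cite{CMSB}, in the further step of
identifying a smooth generic fiber with $\PP^c$
(\cite[Theorems B and C]{HY}). We claim no simplification of that step.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AV} E. Amerik and M. Verbitsky,
{\em Rational curves on hyperk\"ahler manifolds,}
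Int. Math. Res. Not. (2015), 13009--13045. arXiv:1401.0479.

\bibitem{BL} B. Bakker and C. Lehn,
{\em A global Torelli theorem for singular symplectic varieties,}
J. Eur. Math. Soc. {\bf 23} (2021), 949--994. arXiv:1612.07894.

\bibitem{CMSB} K. Cho, Y. Miyaoka and N. Shepherd-Barron,
{\em Characterizations of projective space and applications to complex
symplectic manifolds,}
Adv. Stud. Pure Math. {\bf 35} (2002), 1--88.

\bibitem{Debarre} O. Debarre,
{\em Higher-dimensional algebraic geometry,}
Springer-Verlag, 2001.

\bibitem{GR} H. Grauert and O. Riemenschneider,
{\em Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen
R\"aumen,}
Invent. Math. {\bf 11} (1970), 263--292.

\bibitem{HY} Y. Hu and S.-T. Yau,
{\em HyperK\"ahler manifolds and birational transformations,}
Adv. Theor. Math. Phys. {\bf 6} (2002), 557--574. math.AG/0111089.

\bibitem{Ionescu} P. Ionescu,
{\em Generalized adjunction and applications,}
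Math. Proc. Cambridge Philos. Soc. {\bf 99} (1986), 457--472.

\bibitem{Kaledin} D. Kaledin,
{\em Symplectic singularities from the Poisson point of view,}
J. Reine Angew. Math. {\bf 600} (2006), 135--156. math.AG/0310186.

\bibitem{Kawamata} Y. Kawamata,
{\em On the length of an extremal rational curve,}
Invent. Math. {\bf 105} (1991), 609--611.

\bibitem{Kollar} J. Koll\'ar,
{\em Rational curves on algebraic varieties,}
Springer-Verlag, 1996.

\bibitem{Namikawa} Y. Namikawa,
{\em Deformation theory of singular symplectic $n$-folds,}
Math. Ann. {\bf 319} (2001), 597--623. math.AG/0010113.

\bibitem{Ran} Z. Ran,
{\em Hodge theory and deformations of maps,}
Compositio Math. {\bf 97} (1995), 309--328.

\bibitem{Wierzba} J. Wierzba,
{\em Contractions of symplectic varieties,}
J. Algebraic Geom. {\bf 12} (2003), 507--534. math.AG/9910130.

\bibitem{WW} J. Wierzba and J. Wi\'sniewski,
{\em Small contractions of symplectic 4-folds,}
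Duke Math. J. {\bf 120} (2003), 65--95. math.AG/0201028.

\bibitem{Wisniewski} J. Wi\'sniewski,
{\em On contractions of extremal rays of Fano manifolds,}
J. Reine Angew. Math. {\bf 417} (1991), 141--157.

\end{thebibliography}

\end{document}
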